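\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Qpbar}{\overline{\mathbb{Q}}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\n}{\mathfrak{n}}
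\newcommand{\vp}{\varphi}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}
\newcommand{\HIw}{H^1_{\mathrm{Iw}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Sel}{Sel}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\sha}{\mathord}{mcy}{"58}

\begin{document}

\title[A short proof of a growth bound for sha]{A short proof of the growth bound for Bloch--Kato--Shafarevich--Tate groups of non-ordinary modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lei, Loeffler and Zerbes bounded the growth of the Bloch--Kato--Shafarevich--Tate groups of a non-ordinary modular form of weight $3\le k\le p$ along the cyclotomic tower. We give a short proof of a bound that is smaller than theirs by a positive multiple of $p^n$, a margin which allows every bounded error to be ignored. One case is left open. It requires $p=2k-3$ and a ramified coefficient field, and the original argument does not apply to it either.
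\end{abstract}

\maketitle

\section{Introduction}

Let $f=\sum a_mq^m$ be a cuspidal newform of weight $k$, and let $p$ be an odd prime not dividing its level. Write $T_f$ for Kato's lattice \cite[8.3]{Kat04} in the cohomological $p$-adic representation of $f$, and fix $j\in[1,k-1]$. We are interested in the order $p^{s_n}$ of the Bloch--Kato--Shafarevich--Tate group attached to $T_f(j)$ over $\QQ(\mu_{p^n})$, taken one eigenspace of $\Gal(\QQ(\mu_p)/\QQ)$ at a time. Throughout, $d_n=p^n-p^{n-1}$.

\subsection*{Elliptic curves}

For an elliptic curve with ordinary reduction and finite Shafarevich--Tate groups, the theorems of Mazur \cite{Maz72} and Kato \cite{Kat04} give $s_{n+1}-s_n=\mu d_n+O(1)$. At a supersingular prime there is a further term of size about $p^{n-1}$, and the invariants depend on the parity of $n$. This is due to Kurihara \cite{Kur02} and Kobayashi \cite{Kob03} when $a_p=0$, and to Sprung \cite{Spr13} in general.

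\subsection*{Forms of higher weight}

Suppose that $f$ is non-ordinary at $p$ and that $3\le k\le p$. For the moment, let $f$ have rational coefficients. The main theorem of Lei, Loeffler and Zerbes \cite[Theorem~5.5]{LLZ17} says that
\begin{equation}\label{eq:intro}
 s_{n+1}-s_n\le q_{n,i}+\mu_id_n+\lambda_i+\kappa_i-r_\infty\qquad(n\gg0).
\end{equation}
Here $i\in\{1,2\}$ is selected by an explicit rule, $q_{n,i}$ is given by \eqref{eq:q} below, and $\mu_i,\lambda_i$ are the invariants of a signed Selmer group. The integer $\kappa_i$ measures the cokernel of a Coleman map, and $r_\infty$ is the limit of the Selmer coranks. We show that, for both values of $i$,
\begin{equation}\label{eq:intro2}
 s_{n+1}-s_n\le q_{n,i}+\mu_id_n-(p-2)p^{n-2}+O(1).
\end{equation}
Hence \eqref{eq:intro} holds and is eventually strict. Theorem~\ref{thm:main} gives the precise statement for a general coefficient field $E$, under the hypothesis $\ord_p(a_p)>\frac{k-1}{2p}$ of \cite{LLZ17}.

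The proof in \cite{LLZ17}, like later work on related formulae such as \cite{IL25}, follows Kobayashi in computing the ``Kobayashi ranks'' of a chain of auxiliary modules exactly. Since \eqref{eq:intro2} tolerates bounded errors, we can replace this chain by one determinant. We use no Poitou--Tate sequence and no fine Selmer group. Nor do we use Kato's structure theorems, Perrin-Riou's exponential map, or the description of the images of the Coleman maps in \cite{LLZ11}. As in \cite{LLZ17}, the signed Selmer groups are assumed to be cotorsion.

Several ideas are borrowed. Our map $\Theta_n$ is a variant of the finite-level Coleman map of \cite[\S3]{LLZ17}. The valuations in Proposition~\ref{prop:entries} are those of \cite[\S4]{LLZ17}, where they are computed following \cite{Spr13}; the same matrix is studied over the residue field in \cite{GL25}. The description of dual Selmer groups as quotients of one module of rank one goes back to \cite{Kur02} and \cite{Pol05}. No result of \cite{LLZ17} is used in our proofs.

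\subsection*{An exceptional case}

For general $E$, our theorem falls short of the statement printed in \cite{LLZ17} in one case. This is when $p=2k-3$, the field $E$ contains a square root of $p^*=(-1)^{(p-1)/2}p$, and the Iwasawa invariants satisfy two explicit equations (Definition~\ref{def:exc}). Two terms which \cite[Corollary~4.8]{LLZ17} asserts to have different valuations then have the same valuation, so the proof given there does not cover this case; see Remark~\ref{rem:exc}. There is no exception when $E/\Qp$ has odd ramification index, and in particular none for \eqref{eq:intro} and \eqref{eq:intro2}.

\section{Preliminaries from $p$-adic Hodge theory}

Let $E$ be the completion of the coefficient field of $f$ at a prime above $p$. It has ring of integers $\cO$, uniformiser $\varpi$ and ramification index $e$. Lengths are taken over $\cO$, and $\mu$-invariants with respect to $\varpi$. We put
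\[
 h=k-1,\qquad \nu=h-j\in[0,h-1],\qquad v=\ord_p(a_p)\le\infty,
\]
and we assume from now on that $2\le h\le p-1$ and $2v>h/p$.

\subsection{Power series and the Mellin transform}

Let $K_n=\QQ(\mu_{p^{n+1}})$, with completion $K_{n,p}$ at $p$, and let $K_\infty=\bigcup K_n$. Write $\Gamma=\Gal(K_\infty/\QQ)=\Delta\times\Gamma_1$ with $\#\Delta=p-1$, and fix a character $\eta$ of $\Delta$. Let $\chi$ be the cyclotomic character and define $\gamma\in\Gamma_1$ by $\chi(\gamma)=1+p$. With $X=\gamma-1$ we have rings
\[
 R=\cO\lb X\rb\subset\Lambda=\cO\lb\Gamma\rb\subset\cH,
\]
the last being the algebra of $E$-valued distributions on $\Gamma$. They are stable under $\Tw\colon\sigma\mapsto\chi(\sigma)\sigma$. Put $\omega_n=(1+X)^{p^n}-1$ and $\Phi_n=\omega_n/\omega_{n-1}$.

Let $\bA=\cO\lb\pi\rb$, and let $\BB\subset E\lb\pi\rb$ be the ring of series converging on the open unit disc. These carry the usual operators $\vp$, $\psi$ and $\partial=(1+\pi)\frac{d}{d\pi}$, and the usual action of $\Gamma$. We set $q=\vp(\pi)/\pi$. The Mellin transform $\fM(F)=F\cdot(1+\pi)$ is an isomorphism $\cH\to\BB^{\psi=0}$, and
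\[
 \fM\circ\Tw=\partial\circ\fM,\qquad\partial\circ\vp=p\,\vp\circ\partial .
\]
The quotient $\BB/\vp^{n+1}(\pi)$ is the group algebra of $\mathbb Z/p^{n+1}$. So if $\theta$ is a character of $\Gal(K_n/\QQ)$, then $\theta(F)$ depends only on $\fM(F)$ modulo $\vp^{n+1}(\pi)$.

The following lemma is a mod $p$ form of \cite[Theorem~3.5]{LLZ10} and \cite[Proposition~7.2]{LZ13}.

\begin{lemma}\label{lem:triangular}
Let $N$ be a finite free $\bA$-module with a continuous semilinear action of $\Gamma$, and with a basis $(n_i)$ fixed by $\gamma$ modulo $(p,\pi^2)$. Let $1+X$ act on $N$ as $(1+\pi)\gamma$. Then $X^l\cdot n_i\equiv\pi^ln_i$ modulo $(p,\pi^{l+1})$ for all $l\ge0$, and $(n_i)$ is an $R$-basis of $N$.
\end{lemma}

\begin{proof}
Since $\gamma(\pi)\equiv\pi$ modulo $(p,\pi^3)$, the operator $\gamma-1$ maps $\pi^lN$ into $(p,\pi^{l+2})N$. Hence $X=\pi+(1+\pi)(\gamma-1)$ acts as $\pi$ on the graded module of $N/pN$ for the $\pi$-adic filtration. This gives the congruence and shows that $(n_i)$ is an $R/p$-basis of $N/pN$. It is an $R$-basis because $N$ is $p$-adically complete and has no $p$-torsion.
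\end{proof}

The map $y\mapsto(1+\pi)\vp(y)$ turns the operator $(1+\pi)\gamma$ into $\gamma$. Taking $N=\bA$, we find that $G\mapsto\widehat G=\fM^{-1}((1+\pi)\vp(G))$ is a continuous $\cO$-linear bijection $\bA\to R$. As $\Tw$ is the identity on $R/p$, we have
\begin{equation}\label{eq:triangular}
 \Tw^m\widehat{\pi^l}\equiv X^l\pmod{(p,X^{l+1})}\qquad(l,m\ge0).
\end{equation}

\subsection{The Wach module}

Put $T=T_f(j)$, $\T=T_f(h)=T(\nu)$ and $\DD=\DD_{\mathrm{cris}}(\T[1/p])$. The Hodge--Tate weights of $\T$ are $0$ and $h$, so $\Fil^{-\nu}\DD=\Fil^0\DD$ is a line. The Wach module $\NN=\NN(\T)$ is a free $\bA$-submodule of rank two in $\BB\otimes\DD$, and $\DD_0=\NN/\pi\NN$ is a strongly divisible lattice in $\DD$ \cite[\S\S III.2, V.2]{Ber04}.

Let $\fv_1$ generate $\Fil^0\DD_0$ and put $\fv_2=\vp(\fv_1)$. Strong divisibility gives $\DD_0=\cO\fv_2+p^h\vp(\DD_0)$. Modulo $\varpi$, the operator $p^h\vp$ is nilpotent and kills $\fv_1$, so its image lies in the line spanned by $\fv_1$. Thus $\fv_1,\fv_2$ is a basis of $\DD_0$.

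Berger's construction \cite[proof of Proposition~V.2.3]{Ber04} lifts it to a basis $\n_1,\n_2$ of $\NN$, which is the basis used in \cite{LLZ17}. It satisfies
\begin{equation}\label{eq:basis}
 (\n_1\ \n_2)=(\fv_1\ \fv_2)M=(\vp\n_1\ \vp\n_2)\,Q,\qquad
 Q=\begin{pmatrix}a_pu_1&u_2\\ q^hu_3&0\end{pmatrix},
\end{equation}
where $M\in M_2(\BB)$, $M(0)=I_2$ and $u_1,u_2,u_3\in\bA^\times$. In this construction the corresponding basis of $\NN(T_f)=\pi^h\NN(-h)$ is fixed by $\Gamma$ modulo $\pi^{p-1}$. Twisting multiplies the matrix of $\gamma$ by $(\chi(\gamma)\pi/\gamma(\pi))^h$, so $\gamma$ fixes each $\n_i$ modulo $(p,\pi^2)$.

\subsection{Iwasawa cohomology and the regulator}

Let $W=\Hom(T,\mu_{p^\infty})$; this is the module written $T^\vee$ in \cite{LLZ17}. The representation $T/\varpi T$ of $G_{\Qp}$ is absolutely irreducible \cite[Theorem~2.6]{Edi92}, so neither it nor $W$ has non-zero invariants over $\Qp(\mu_{p^\infty})$. By local duality and the local Euler characteristic formula, the $R$-module
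\[
 H=\HIw(\Qp(\mu_{p^\infty}),T)^\eta
\]
is therefore free of rank two, and $H/\omega_nH=H^1(K_{n,p},T)^\eta$. Let $L_n\subset H$ be the preimage of $H^1_f(K_{n,p},T)^\eta$. Then $\omega_nH\subset L_n\subset L_{n-1}$.

The theorem of Fontaine and Berger \cite[Appendix~A]{Ber03} identifies the Iwasawa cohomology of $\T$ with $\NN^{\psi=1}$. For $x\in H$, let $\tilde x\in\NN^{\psi=1}$ correspond to the $\nu$-th twist of $x$, and put
\[
 \cL(x)=\Tw^\nu\fM^{-1}\big((1-\vp)\tilde x\big)\in\cH\otimes\DD .
\]

\begin{theorem}\label{thm:reg}
Let $\theta$ be a character of $\Gamma$ of conductor $p^{m+1}$, with $m\ge1$ and $\theta|_\Delta=\eta$. For $x\in H$, the vector $\theta(\cL(x))$ is a multiple of $\vp^{m+1}(\fv_1)$. It vanishes if and only if the $\theta$-component $x_\theta$ of $x$ in $H^1(K_{m,p},T)\otimes_{\cO}\Qpbar$ lies in $H^1_f$.
\end{theorem}

\begin{proof}
The interpolation formula for the regulator (\cite[Theorem~II.6]{Ber03}, \cite[Theorem~B.5]{LZ14}) says that $\theta(\cL(x))$ is a non-zero constant times $\vp^{m+1}(\exp^*x_\theta)$. Here $\exp^*x_\theta$ is viewed in $\Qpbar\otimes\Fil^{-\nu}\DD$ by dividing by a Gauss sum. The kernel of $\exp^*$ is $H^1_g$. The group $\Gamma$ acts trivially on $H^1_g/H^1_f$ by \cite[3.8 and 3.8.4]{BK90}, and $\theta\ne1$.
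\end{proof}

\section{Coleman maps and Bloch--Kato subgroups}

\subsection{The Coleman maps}

Let $\vp^*\NN$ be the $\bA$-span of $\vp(\NN)$; it contains $\NN$ by \eqref{eq:basis}. We have $(\vp^*\NN)^{\psi=0}=\bigoplus_{a=1}^{p-1}(1+\pi)^a\vp(\NN)$, and $\Delta$ permutes the summands simply transitively. By Lemma~\ref{lem:triangular}, the elements $(1+\pi)\vp(\n_i)$ form a $\Lambda$-basis of this module. Following \cite{LLZ10}, we write
\[
 (1-\vp)\tilde x=\sum_{i=1}^2c_i(x)\cdot(1+\pi)\vp(\n_i),\qquad\Col_i(x)=\Tw^\nu c_i(x).
\]
This defines $R$-linear maps $\Col_i\colon H\to\Lambda^\eta=R$.

\begin{lemma}\label{lem:coker}
The cokernel of $\Col_i$ is finitely generated over $\cO$.
\end{lemma}

\begin{proof}
By \eqref{eq:basis} we have $q^h\vp^*\NN\subset\NN$, so $\vp$ preserves $\pi^h\NN$. Let $y\in\vp(\pi)^{h+1}\vp^*\NN$ satisfy $\psi(y)=0$. Then $\vp^m(y)\in\vp^{m+1}(\pi)\pi^h\NN$, so $z=\sum_{m\ge0}\vp^m(y)$ converges in $\NN$. It satisfies $(1-\vp)z=y$ and hence $\psi(z)=z$. The cokernel of $1-\vp\colon\NN^{\psi=1}\to(\vp^*\NN)^{\psi=0}$ is therefore a subquotient of $\vp^*\NN/\vp(\pi)^{h+1}\vp^*\NN$, which is finitely generated over $\cO$.
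\end{proof}

We write $\kappa_i$ for the $\cO$-rank of $\coker(\Col_i)$.

\subsection{An equation for the Bloch--Kato subgroup}

For $n\ge1$, put
\[
 Q_n=\vp^{n-1}(Q)\cdots\vp(Q)\,Q,\qquad
 B_n=\sum_{l=0}^{\nu}\binom{\nu}{l}p^{(n+1)l}\,(\partial^lM)(0)\,\Tw^{\nu-l}\widehat{Q_n}.
\]
The matrix $\widehat{Q_n}$ is called $\mathscr H_{n+1}$ in \cite{LLZ17}. Only finitely many matrices $(\partial^lM)(0)$ occur, and $M(0)=I_2$. So there is an integer $c\ge1$ such that
\begin{equation}\label{eq:B}
 B_n\equiv\Tw^\nu\widehat{Q_n}\pmod{p^{n-c}M_2(R)}.
\end{equation}
For $n>c$, let $(\beta_{n,1},\beta_{n,2})\in R^2$ be the first row of $B_n$, and define
\[
 \Theta_n=X(\beta_{n,1}\Col_1+\beta_{n,2}\Col_2)\colon H\to R.
\]

\begin{proposition}\label{prop:theta}
Let $n>c$ and $x\in L_{n-1}$. Then $\omega_{n-1}$ divides $\Theta_n(x)$. Moreover, $x\in L_n$ if and only if $\omega_n$ divides $\Theta_n(x)$.
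\end{proposition}

\begin{proof}
Put $U=\vp^{n+1}(M)\cdot(1+\pi)\vp(Q_n)$. Iterating \eqref{eq:basis} gives
\[
 (1+\pi)(\vp\n_1\ \vp\n_2)=(\vp^{n+1}\fv_1\ \vp^{n+1}\fv_2)\,U.
\]
In the basis $(\vp^{n+1}\fv_i)$, the coordinate vector of $\cL(x)$ is therefore $\fM^{-1}(\partial^\nu U)$ times the column $(\Col_i(x))$. By the Leibniz rule, $\partial^\nu U\equiv\fM(B_n)$ modulo $\vp^{n+1}(\pi)$.

For $\zeta\in\mu_{p^n}$, let $\theta$ be the character with $\theta|_\Delta=\eta$ and $\theta(\gamma)=\zeta$. We have shown that $\Theta_n(x)(\zeta-1)$ is $\zeta-1$ times the first coordinate of $\theta(\cL(x))$. This vanishes if $\zeta=1$. Since $x\in L_{n-1}$, it vanishes for all other $\zeta\in\mu_{p^{n-1}}$ by Theorem~\ref{thm:reg}. This proves the first claim.

If $\zeta$ has order $p^n$, then the second coordinate is zero by Theorem~\ref{thm:reg}. So $\Theta_n(x)(\zeta-1)=0$ exactly when $x_\theta\in H^1_f$. The remaining components of $x$ over $K_{n,p}$ come from $K_{n-1,p}$ and already lie in $H^1_f$. This proves the second claim.
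\end{proof}

\section{Valuations at roots of unity}

\subsection{The first row of $\widehat{Q_n}$}

For $i\in\{1,2\}$, let $t_{n,i}=1$ if $n\equiv i\pmod 2$ and $t_{n,i}=0$ otherwise. With the convention $a_p^0=1$, put
\begin{equation}\label{eq:q}
 D_{n,i}=h\sum_{\substack{0<m<n\\ m\equiv i\ (\mathrm{mod}\ 2)}}d_m,\qquad
 q_{n,i}=D_{n,i}+d_n\ord_p\big(a_p^{t_{n,i}}\big).
\end{equation}
Note that $D_{n,i}<hp^{n-1}\le d_n$. Let $D_n=h(d_{n-1}+d_{n-3}+\cdots)$ denote the value of $D_{n,i}$ for the index with $t_{n,i}=0$.

\begin{proposition}\label{prop:entries}
Let $m\ge0$, and let $b_i$ be the $(1,i)$ entry of $\Tw^m\widehat{Q_n}$.
\begin{itemize}
\item[(a)] Both $b_1$ and $b_2$ lie in the ideal $(p,a_p,X^{D_n})$.
\item[(b)] We have $b_i\in a_p^{t_{n,i}}\big(\cO^\times X^{D_{n,i}}+J\big)$, where $J$ is the ideal of series $\sum c_lX^l$ with $d_n\ord_p(c_l)+l>D_{n,i}$ for all $l$.
\end{itemize}
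In particular, $d_n\ord_pb_i(\zeta-1)=q_{n,i}$ for every $\zeta$ of order $p^n$.
\end{proposition}

\begin{proof}
The ideal $J$ contains $p$, since $D_{n,i}<d_n$. By \eqref{eq:triangular}, it is therefore enough to prove (a) and (b) for the entries of $Q_n$, with $\pi$ in place of $X$.

The $(1,i)$ entry of $Q_n$ is the sum of the products $\prod_{l=0}^{n-1}\vp^{n-1-l}(Q_{i_l,i_{l+1}})$ over all sequences $1=i_0,i_1,\dots,i_n=i$ in $\{1,2\}$ without two consecutive $2$'s. We have $\vp^{n-1-l}(q)\equiv\pi^{d_{n-l}}$ modulo $p$. So each product lies in $a_p^t(\bA^\times\pi^D+p\bA)$, where
\[
 t=\#\{l<n:i_l=i_{l+1}=1\},\qquad D=h\sum_{l<n,\ i_l=2}d_{n-l}.
\]
The other $n-t$ steps change the index, so $t\equiv t_{n,i}\pmod2$. Only the alternating sequence has $t=0$, and it has $D=D_n$. This proves (a).

For fixed $t$, the sum defining $D$ has $\lfloor(n-t)/2\rfloor$ terms. It is least for exactly one sequence: the one in which the $t$ constant steps come first, so that every $2$ occurs as late as possible. Passing from $t$ to $t+2$ lowers this least value by $hd_{n-t-1}\le hd_n/p<2vd_n$. Hence the minimising sequence with $t=t_{n,i}$, which has $D=D_{n,i}$, gives the leading term in (b), and all other products lie in $a_p^{t_{n,i}}J$.
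\end{proof}

\begin{remark}\label{rem:q}
In \cite[Definition~4.10]{LLZ17}, the quantity $q_n^*$ is defined as $d_n\ord_pb_i(\zeta-1)$ for $m=0$ and a certain index $i=\tau(n,\eta)$. Thus $q_n^*=q_{n,\tau(n,\eta)}$. Our values agree with those in the proof of \cite[Proposition~4.6]{LLZ17}; in the statement of that proposition, the two sums for odd $n$ are interchanged.
\end{remark}

\subsection{Linear combinations}

Fix $F_1,F_2\in R$, and put
\[
 G_n=\beta_{n,1}F_1+\beta_{n,2}F_2,\qquad
 w_{n,i}=q_{n,i}+\frac{\mu(F_i)}{e}d_n+\lambda(F_i),\qquad
 w_n=\min_iw_{n,i},
\]
where $w_{n,i}=\infty$ if $F_i=0$.

\begin{proposition}\label{prop:sum}
Let $n$ be sufficiently large, with $w_n<\infty$. Then the equality $d_n\ord_pG_n(\zeta-1)=w_n$ holds for at least half of the $\zeta$ of order $p^n$. It holds for all of them unless $a_pF_1F_2\ne0$ and
\begin{equation}\label{eq:exc}
\begin{gathered}
 p=2k-3,\qquad\sqrt{p^*}\in E,\\
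 |\mu(F_1)-\mu(F_2)|=e\,|v-\tfrac12|,\qquad\lambda(F_2)-\lambda(F_1)=\tfrac{p-1}2 .
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
Write $x\sim y$ if $\ord_p(x/y-1)>0$. The finite values of $w_{n,i}/d_n$ are bounded, so they are less than $n-c$ for large $n$. If $w_{n,i}<\infty$, then \eqref{eq:B}, Proposition~\ref{prop:entries}(b) and Weierstrass preparation give
\begin{equation}\label{eq:lead}
 (\beta_{n,i}F_i)(\zeta-1)\sim c_{n,i}\,(\zeta-1)^{D_{n,i}+\lambda(F_i)},
\end{equation}
where $c_{n,i}\in E^\times$ does not depend on $\zeta$. Both sides have valuation $w_{n,i}/d_n$. If $w_{n,i}=\infty$, then $p^{n-c}$ divides $\beta_{n,i}F_i$. This settles the case $w_{n,1}\ne w_{n,2}$.

Now suppose that $w_{n,1}=w_{n,2}$. Write $\{i,i'\}=\{1,2\}$ with $i\equiv n\pmod 2$. Summing a geometric series gives $D_{n,i'}-D_{n,i}=\frac{h}{p+1}\big(d_n+(-1)^n(p-1)\big)$, so
\begin{multline*}
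 0=w_{n,i}-w_{n,i'}=d_n\Big(v+\frac{\mu(F_i)-\mu(F_{i'})}{e}-\frac h{p+1}\Big)\\
 +(-1)^n\Big(\lambda(F_2)-\lambda(F_1)-\frac{h(p-1)}{p+1}\Big).
\end{multline*}
As $n$ is large, both brackets vanish. The second forces $p+1$ to divide $2h$, so $2h=p+1$. This gives every condition in \eqref{eq:exc} except the one on $E$.

It also shows that the two exponents in \eqref{eq:lead} differ by $d_n/2$. Let $b$ be a quadratic non-residue modulo $p$. Then $(\zeta^b-1)/(\zeta-1)\sim b$ and $b^{d_n/2}\sim-1$. So the ratio $\rho(\zeta)$ of the two terms of $G_n(\zeta-1)$ is a unit with $\rho(\zeta^b)\sim-\rho(\zeta)$. Hence $1+\rho(\zeta)$ or $1+\rho(\zeta^b)$ is a unit, and the equality holds at $\zeta$ or at $\zeta^b$. If $\sqrt{p^*}\notin E$, we can choose $b$ so that $\zeta$ and $\zeta^b$ are conjugate over $E$, and then it holds at both.
\end{proof}

\begin{corollary}\label{cor:norms}
Both Coleman maps vanish on $\bigcap_nL_n$.
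\end{corollary}

\begin{proof}
Take $x\in\bigcap_nL_n$ and $F_i=\Col_i(x)$. By Proposition~\ref{prop:theta}, $\Phi_n$ divides $G_n$ for all $n>c$. By Proposition~\ref{prop:sum}, $w_n=\infty$ for all large $n$. Since $q_{n,i}$ is finite when $n\not\equiv i\pmod 2$, this forces $F_1=F_2=0$.
\end{proof}

\section{Growth of Selmer and Shafarevich--Tate groups}

\subsection{Selmer groups over $K_\infty$}

Let $\cS\subset H^1(K_\infty,W)$ be the group of classes that are locally trivial at all primes not above $p$, and put $\fX=(\cS^\vee)^\eta$. This is a finitely generated $R$-module. Its rank is at least one by the global Euler characteristic formula, since $T$ is odd and the local cohomology groups away from $p$ are cotorsion \cite[Propositions 2 and 3]{Gre89}. Local duality at $p$ gives a map $\iota\colon H\to\fX$.

Write $\Sel(K_n,W)$ for the Bloch--Kato Selmer group. The $i$-th signed Selmer group consists of the classes in $\varinjlim\Sel(K_n,W)$ that are orthogonal at $p$ to the kernel of the $i$-th Coleman map. Let $\X_i$ be the $\eta$-part of its dual. The groups $H^1_f(K_{n,p},T)$ and $H^1_f(K_{n,p},W)$ are exact annihilators of each other \cite[Proposition~3.8]{BK90}. Together with Corollary~\ref{cor:norms}, this gives
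\[
 \X_i=\fX\big/\iota\big(\textstyle\bigcap_nL_n+\ker\Col_i\big)=\fX/\iota(\ker\Col_i).
\]
As in \cite[\S5.1]{LLZ17}, \emph{we assume that $\X_1$ and $\X_2$ are torsion} (see \cite[Theorem~6.5]{LLZ10}). Let $\mu_i$ and $\lambda_i$ be their Iwasawa invariants.

For $\ell\in\Hom_R(H,R)$, let $\fX(\ell)$ be the cokernel of $(\iota,\ell)\colon H\to\fX\oplus R$. From now on, $\sum_\zeta$ denotes a sum over the roots of unity of order $p^n$.

\begin{lemma}\label{lem:det}
There is an $R$-linear map $\ell\mapsto F_\ell$ from $\Hom_R(H,R)$ to $R$ with the following properties.
\begin{itemize}
\item[(a)] For all $\ell$ and $n\ge1$, we have $\len\big(\fX(\ell)/\Phi_n\big)\le e\sum_\zeta\ord_pF_\ell(\zeta-1)$.
\item[(b)] The series $F_i=F_{\Col_i}$ is non-zero and $\mu(F_i)=\mu_i$. The difference $\lambda(F_i)-\lambda_i-\kappa_i$ does not depend on $i$.
\end{itemize}
\end{lemma}

\begin{proof}
There is an exact sequence
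\[
 0\to\X_i\to\fX(\Col_i)\to\coker(\Col_i)\to0.
\]
By Lemma~\ref{lem:coker}, the module $\fX(\Col_i)$ is torsion, with invariants $\mu_i$ and $\lambda_i+\kappa_i$. As $H$ is free of rank two, it follows that $\fX$ has rank exactly one and that $(\iota,\Col_i)$ is injective.

Write $\fX=R^m/P$, so that $P$ has rank $m-1$. Choose $m-1$ elements of $P$ which form a basis of its localisation at the height one prime $(\varpi)$, and let $P'$ be their span. Then $P'$ is free, and $P/P'$ is torsion with $\mu$-invariant zero. Lift $\iota$ to $\tilde\iota\colon H\to R^m$, and let $F_\ell$ be the determinant, in fixed bases, of
\begin{equation}\label{eq:square}
 P'\oplus H\to R^m\oplus R,\qquad(y,x)\mapsto(y+\tilde\iota(x),\ell(x)).
\end{equation}
It is linear in $\ell$, by expansion along the last row.

The cokernel of \eqref{eq:square} surjects onto $\fX(\ell)$. Modulo $\Phi_n$, the determinant of \eqref{eq:square} over $\cO$ is $\prod_\zeta F_\ell(\zeta-1)$. This gives (a). For $\ell=\Col_i$, the kernel of the surjection is $P/P'$, because $(\iota,\ell)$ is injective. So $F_i$ generates the product of the characteristic ideals of $P/P'$ and $\fX(\Col_i)$. This gives (b).
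\end{proof}

We use these $F_1,F_2$ in the definitions of $G_n$ and $w_n$. By linearity, $F_{\Theta_n}=XG_n$. By part (b), condition \eqref{eq:exc} takes the following form.

\begin{definition}\label{def:exc}
The triple $(f,j,\eta)$ is \emph{exceptional} if $p=2k-3$, $\sqrt{p^*}\in E$,
\[
 |\mu_1-\mu_2|=e\,|v-\tfrac12|\qquad\text{and}\qquad(\lambda_2+\kappa_2)-(\lambda_1+\kappa_1)=\tfrac{p-1}2 .
\]
\end{definition}

\subsection{Descent to finite layers}

Put
\[
 Y_n=\fX/(\omega_n\fX+\iota(L_n)),\qquad Z_n=\ker(Y_n\twoheadrightarrow Y_{n-1}).
\]

\begin{lemma}\label{lem:control}
There are surjections $Y_n\to(\Sel(K_n,W)^\vee)^\eta$ whose kernels are finite of bounded order.
\end{lemma}

\begin{proof}
Let $\cS_n\subset H^1(K_n,W)$ consist of the classes that lie in $H^1_f$ at $p$ and are unramified at every prime $w\nmid p$. Restriction identifies $H^1(K_n,W)$ with the $\Gal(K_\infty/K_n)$-invariants of $H^1(K_\infty,W)$, since $H^0(K_\infty,W)=0$. A class is unramified at $w\nmid p$ exactly when it dies over $K_{\infty,w}$, which is the unramified $\Zp$-extension of $K_{n,w}$. Hence $(\cS_n^\vee)^\eta=Y_n$.

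For $w\nmid p$, the group $H^1_{\mathrm{ur}}(K_{n,w},W)/H^1_f(K_{n,w},W)$ is a quotient of the finite group $W^{I_w}/(W^{I_w})_{\mathrm{div}}$ \cite[Lemma~1.3.5]{Rub00}. The latter does not depend on $n$, and it vanishes unless $w$ divides the level. There are finitely many such primes in $K_\infty$, so $\Sel(K_n,W)$ has bounded index in $\cS_n$.
\end{proof}

The saving in our bound is
\[
 \sigma_n=\min(1,v)\,(D_n-p^{n-1}).
\]
Since $h\ge2$, we have $D_n\ge2d_{n-1}$ for $n\ge2$, and so $\sigma_n\ge\min(1,v)(p-2)p^{n-2}$.

\begin{proposition}\label{prop:step}
For $n>c$, we have
\[
 \len Z_n\le e\Big(1+\sum_\zeta\ord_pG_n(\zeta-1)-\sigma_n\Big).
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:theta}, the formula $\vartheta(x)=\Theta_n(x)/\omega_{n-1}$ defines an isomorphism $\vartheta$ from $L_{n-1}/L_n$ onto an ideal $I$ of $R/\Phi_n$. So there is a well-defined surjection
\[
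 \fX/\Phi_n\oplus I\to Z_n,\qquad(y,\vartheta(x))\mapsto\omega_{n-1}y-\iota(x).
\]
For any $x\in H$ we have $\Theta_n(x)=\vartheta(\omega_{n-1}x)$ in $R/\Phi_n$. Thus $(\iota(x),\Theta_n(x))$ lies in the source of this surjection and is sent to zero. It follows that $Z_n$ is a quotient of the kernel of the projection
\[
 \fX(\Theta_n)/\Phi_n\twoheadrightarrow(R/\Phi_n)/I .
\]
By Lemma~\ref{lem:det}(a), the module on the left has length at most $e+e\sum_\zeta\ord_pG_n(\zeta-1)$.

It remains to bound the module on the right from below. By \eqref{eq:B} and Proposition~\ref{prop:entries}(a), the values of $\Theta_n$ lie in $(p,a_p,X^{D_n})$. Modulo $p$ we have $\omega_{n-1}=X^{p^{n-1}}$ and $\Phi_n=X^{d_n}$. So the ideal $(p,a_p,X^{D_n-p^{n-1}})$ of $R$ contains $\Phi_n$, and it contains $\Theta_n(x)/\omega_{n-1}$ for every $x\in L_{n-1}$. This ideal has colength $e\sigma_n$.
\end{proof}

\subsection{The bound for Shafarevich--Tate groups}

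The Bloch--Kato--Shafarevich--Tate group $\sha(K_n,W)$ is the quotient of $\Sel(K_n,W)$ by its maximal divisible subgroup. Its dual is the $\cO$-torsion submodule of $\Sel(K_n,W)^\vee$. Let $p^{s_n}$ be the order of $(\sha(\QQ(\mu_{p^n}),W)^\vee)^\eta$.

\begin{theorem}\label{thm:main}
Suppose that $3\le k\le p$, that $\ord_p(a_p)>\frac{k-1}{2p}$, that $\X_1$ and $\X_2$ are torsion, and that $(f,j,\eta)$ is not exceptional. Then the $\cO$-rank of $(\Sel(K_n,W)^\vee)^\eta$ is a constant $r_\infty$ for $n\gg0$, and
\begin{equation}\label{eq:main}
 s_{n+1}-s_n\le[E:\Qp]\Big(\min_{i=1,2}\Big(q_{n,i}+\frac{\mu_i}ed_n\Big)-\sigma_n\Big)+O(1).
\end{equation}
In particular, for $n\gg0$ and for both $i=1$ and $i=2$,
\begin{equation}\label{eq:LLZ}
 s_{n+1}-s_n<[E:\Qp]\Big(q_{n,i}+\frac{\mu_i}ed_n+\lambda_i+\kappa_i-\frac{r_\infty}e\Big).
\end{equation}
\end{theorem}

\begin{proof}
For $n\gg0$, Propositions~\ref{prop:sum} and~\ref{prop:step} give $\len Z_n\le e(1+w_n-\sigma_n)<\infty$. Hence $Y_n$ and $Y_{n-1}$ have the same $\cO$-rank, and the lengths of their torsion submodules differ by $\len Z_n$. By Lemma~\ref{lem:control}, the Selmer coranks stabilise and
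\[
 s_{n+1}-s_n=\frac{[E:\Qp]}{e}\len Z_n+O(1).
\]
Since $\mu(F_i)=\mu_i$, this proves \eqref{eq:main}. As $\sigma_n\to\infty$, we obtain \eqref{eq:LLZ}.
\end{proof}

By Remark~\ref{rem:q}, taking $i=\tau(n,\eta)$ in \eqref{eq:LLZ} gives the bound of \cite[Theorem~5.5]{LLZ17}. That bound is also stated there in terms of the Kobayashi rank $\nabla_n\X_i=\mu_id_n+O(1)$, and this form follows from \eqref{eq:main} in the same way. When $v\ge1$ and $\mu_1=\mu_2=0$, the right-hand side of \eqref{eq:main} is $[E:\Qp]\,p^{n-1}+O(1)$, whatever the weight.

\begin{remark}\label{rem:exc}
In the exceptional case, $w_{n,1}=w_{n,2}$ for all $n$ of at least one parity. For example, if $p=k=3$, $v=\frac12$ and $(F_1,F_2)=(1,X)$, then both equal $(3^n-1)/2$. The strict inequalities of \cite[Corollary~4.8]{LLZ17} then fail, and so does the justification of equation (4.2) there, on which the main theorem rests.

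Proposition~\ref{prop:step} remains valid in this case. Theorem~\ref{thm:main} would extend to it if the excess $\sum_\zeta\ord_pG_n(\zeta-1)-w_n$ were bounded. For \eqref{eq:LLZ} it would be enough that $\sigma_n$ minus this excess tend to infinity. We do not prove either statement.
\end{remark}

\end{document}
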